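\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spare}{sp}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[One-sided embeddings]{Preimage trees, resets, and embeddings into one-sided full shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which one-sided subshifts embed into the one-sided full shift on $N$ symbols, with no assumption of finite type, mixing or small entropy.
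Besides Krieger's condition on periodic points there is exactly one obstruction, which concerns the preimage trees of pairs of points.
We also prove an extension theorem for such embeddings.
For a finite graph with no sinks the criterion can be tested in polynomial time, whereas the embedding problem for arbitrary mixing targets is NP-hard.
The obstruction is not an invariant of eventual conjugacy.
\end{abstract}
\maketitle

\section{Introduction}

Two basic coding problems in symbolic dynamics ask when two shifts are conjugate and when one embeds into another.
For two-sided shifts of finite type the first leads to strong shift equivalence~\cite{Williams}.
The second is settled by Krieger's embedding theorem~\cite{Krieger}: a subshift embeds properly into a mixing shift of finite type if and only if it has smaller entropy and no more periodic orbits of any length.
This theorem has since been extended to other groups~\cite{Meyerovitch} and to classes of sofic targets~\cite{MacDonald,MMW}.

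For one-sided shifts the two problems trade places.
Williams showed that conjugacy is generated by out-splits and is decidable~\cite{Williams}, see also~\cite{BFK}.
The embedding problem, on the other hand, is on Boyle's list of open problems~\cite[Section 20]{Boyle}.
We know of no published criterion even for embedding a shift of finite type into a full shift.

The work of Brix~\cite{Brix} shows why one should not expect a copy of the two-sided answer.
The one-sided relation which mirrors two-sided conjugacy is eventual conjugacy.
It is generated by out-splits and balanced in-splits, and it is implemented by block maps with memory.
A genuine embedding has no memory, so it must respect the tree of iterated preimages of every point, and a balanced in-split can rearrange these trees.

The present paper solves the embedding problem when the target is the full shift $\Sigma_N$ on $N\geq 2$ symbols.
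Placing the preimage tree of a point $x$ inside the $N$-ary rooted tree gives each $u\in\sigma^{-n}(x)$ an \emph{address}, which is a word of length $n$.
Consider the following conditions on a one-sided subshift $X$.
\begin{itemize}
\item[(P)] For every $p$, the subshift $X$ has at most as many periodic orbits of length $p$ as $\Sigma_N$.
\item[(T)] For all $x,x'\in X$ and $j\in\N$, the preimage trees of $x$ and $x'$ can be placed in the $N$-ary tree so that, for some $n\geq1$, any $u\in\sigma^{-n}(x)$ and $u'\in\sigma^{-n}(x')$ with the same address agree in their first $j$ coordinates.
\end{itemize}
Condition (T) involves only two points at a time, and the placements need not be continuous or consistent with the shift.

\begin{theorem*}[Theorem~\ref{thm:main}]
A one-sided subshift $X$ embeds into $\Sigma_N$ if and only if it satisfies \textup{(P)} and \textup{(T)}.
If it does, and $X$ is not conjugate to $\Sigma_N$, then every embedding of a subshift of $X$ into $\Sigma_N$ extends to an embedding of $X$.
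\end{theorem*}

For the path space of a finite graph, (T) becomes a matching condition on pairs of vertices which relaxes Williams' amalgamation procedure.

\begin{theorem*}[Theorem~\ref{thm:algorithm}]
Given the adjacency matrix of a finite graph $E$ with no sinks, the least $N\geq2$ such that $E^\infty$ embeds into $\Sigma_N$ can be computed in polynomial time.
\end{theorem*}

Condition (T) does not follow from (P) and the obvious bounds on entropy and on the number of preimages.
A single balanced in-split turns a presentation of $\Sigma_4$ into a mixing, everywhere four-to-one shift which does not embed into $\Sigma_5$ (Example~\ref{ex:BFF}).

We do not solve the embedding problem for arbitrary mixing targets.
We show that it is NP-hard, so it has no criterion of the same complexity unless $\mathrm{P}=\mathrm{NP}$ (Proposition~\ref{prop:NP}).
We also observe that Krieger's conditions suffice if the target may be changed by an eventual conjugacy (Proposition~\ref{prop:eventual}).

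Like Krieger's proof, ours uses markers.
The difficulty is that a marker cannot be announced by a reserved word, since the $N$ preimages of a point may use up all $N$ symbols.
We therefore use two systems of markers.
The first is read from the output, and lets a decoder forget the distant past (Section~\ref{sec:covers}).
The second is read from the input, and lets the encoder forget as well (Section~\ref{sec:resets}).
It is announced by a symbol left unused at a point with fewer than $N$ preimages.
Such a symbol can serve only one edge, so the embedding is built one edge at a time.
Collapsing a set of states pair by pair is a standard device for synchronizing automata and road colourings, cf.~\cite{AGW}, and our decodable covers are local automata in the sense of~\cite{BLP}.

\section{Preliminaries}

Let $\N=\{0,1,2,\ldots\}$.
We fix $N\geq 2$, call the elements of $[N]=\{1,\ldots,N\}$ \emph{colours}, and put $\Sigma_N=[N]^\N$.
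A \emph{subshift} is a closed set $X$ of right-infinite sequences over a finite alphabet with $\sigma(X)\subseteq X$; equality is not required.
An \emph{embedding} is a continuous injection which commutes with the shifts.
We write $h(X)$ for the entropy and $o_p(X)$ for the number of periodic orbits of length $p$.
Counting points of smaller period gives
\begin{equation}\label{eq:necklace}
p\,o_p(\Sigma_N)\geq N^p-N^{p/2+1}.
\end{equation}
See~\cite{LM} for general background.

Our notation for graphs $E=(E^0,E^1,r,s)$, path spaces $E^\infty$ and higher block graphs $E^{[k]}$ is that of~\cite{Brix}.
The \emph{Markov approximation} $X^{(k)}$ of a subshift $X$ consists of the sequences all of whose subwords of length $k$ occur in $X$.
It is conjugate to the path space of a graph with no sinks, whose vertices and edges are the words of $X$ of lengths $k-1$ and $k$.
The subshifts $X^{(k)}$ decrease to $X$, and $h(X^{(k)})\to h(X)$.

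Our constructions follow a point through its successive preimages, and it is convenient to let this be the direction of time.
For a finite graph $G$, let $X_G$ be the space of left-infinite paths $x=(x_t)_{t\leq0}$, with the shift which deletes $x_0$.
If $G$ is obtained by reversing the edges of $E$, then $X_G$ is just $E^\infty$ read backwards.
Put $r(x)=r(x_0)$.
The preimages of $x$ are then the paths $xe$ with $s(e)=r(x)$.
We write $Y$ for $\Sigma_N$ read backwards.

\medskip
\textbf{Assumption.} \emph{The letter $G$ always denotes a finite graph with no sources. Sinks are allowed.}
\medskip

We say that $x$ is \emph{at} the vertex $r(x_t)$ at time $t$, and we call $x_{(-\infty,t]}$ a \emph{tail} of $x$.
We shall often use that two periodic sequences of periods less than $L$ which agree in $2L$ consecutive places agree everywhere~\cite{FW}.
The next result is Krieger's marker lemma~\cite{Krieger} with a delay inserted.

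\begin{lemma}\label{lem:marker}
Fix a finite alphabet and $L\geq2$.
There are $M\in\N$ and a rule which declares certain times $t$ to be \emph{ticks} of a left-infinite sequence $y$, depending only on the word $y_{(t-M,t]}$, such that
\begin{enumerate}
\item distinct ticks are at least $L$ apart;
\item if $y$ does not have arbitrarily early ticks, then it has a periodic tail of period less than $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the words $W_1,\ldots,W_k$ of length $2L+1$ which have no period less than $L$.
Two occurrences of the same $W_i$ end at least $L$ apart.
For $i=1,\ldots,k$ in turn, mark each time at which an occurrence of $W_i$ ends, unless a time at distance less than $L$ was marked at an earlier stage.
Whether $t$ is marked depends only on the coordinates within a fixed distance $R$ of $t$.
Declare $t$ to be a tick if $t-R$ is marked.
Then (1) holds.
If there are no early ticks, then no $W_i$ occurs in some tail.
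Every subword of length $2L+1$ of that tail has a period less than $L$, and consecutive subwords have the same periodic extension.
This gives (2).
\end{proof}

\section{Preimage trees}

We first make the conditions of the introduction precise.

\begin{definition}
Let $X$ be a subshift and $x\in X$.
A \emph{labelling} of the preimage tree of $x$ assigns, for each $n\geq1$, a colour to every point of $\sigma^{-n}(x)$, so that distinct points with the same image under $\sigma$ get distinct colours.
The \emph{address} of $u\in\sigma^{-n}(x)$ is the word formed by the colours of $u,\sigma u,\ldots,\sigma^{n-1}u$.

We say that $X$ satisfies (P) if $o_p(X)\leq o_p(\Sigma_N)$ for all $p$.
It satisfies (T) if for all $x,x'\in X$ and $j\in\N$ there are labellings of the two trees and an $n\geq1$ such that $u_{[0,j)}=u'_{[0,j)}$ whenever $u\in\sigma^{-n}(x)$ and $u'\in\sigma^{-n}(x')$ have the same address.
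\end{definition}

Both conditions are conjugacy invariants and pass to subshifts.
The full shift satisfies (T), by colouring $u$ with $u_0$.
Hence \emph{both conditions are necessary for an embedding into $\Sigma_N$}.

\begin{lemma}\label{lem:approx}
Let $X$ be a subshift.
\begin{enumerate}
\item If $X$ satisfies \textup{(T)}, then so does $X^{(k)}$ for all large $k$.
\item If $X$ satisfies \textup{(P)} and $h(X)<\log N$, then $X^{(k)}$ satisfies \textup{(P)} for all large $k$.
\item An embedding $X\to\Sigma_N$ extends to an embedding of $X^{(k)}$ for all large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $x\in X$ and $n\geq1$, there is an $i$ such that $wx_{[0,i)}$ does not occur in $X$ whenever $|w|\leq n$ and $wx\notin X$.
If $k\geq n+i$ and $z\in X^{(k)}$ begins with $x_{[0,i)}$, then $wz\mapsto wx$ places the first $n$ levels of the tree of $z$ inside the tree of $x$.

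By (T), every point of $X$ has at most $N$ preimages.
The case $n=1$ and compactness therefore give a $j$ such that each word $v$ of length $j$ can be preceded in $X$ by at most $N$ letters.
Give these letters distinct colours, for each $v$.
This labels all preimage trees in $X^{(k)}$ for $k>j$, and we call it the standard labelling.
If $z$ and $z'$ agree in their first $j$ coordinates, then points with the same standard address in their trees have the form $wz$ and $wz'$.

Given $x,x'\in X$, take $n$ and labellings from (T) for this $j$, and take $i\geq j$ as above for both points.
Let $k>n+i$, and let $z,z'\in X^{(k)}$ begin with $x_{[0,i)}$ and $x'_{[0,i)}$.
Label the first $n$ levels of their trees as for $x$ and $x'$, and use the standard labelling thereafter.
Points on level $n+m$ with the same address then agree in their first $m$ coordinates, for every $m$.
Finitely many of these pairs of cylinders cover $X\times X$, and for large $k$ they also cover $X^{(k)}\times X^{(k)}$.

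(2) Choose $k_0$ with $h(X^{(k_0)})<\log N$.
By~\eqref{eq:necklace}, we have $o_p(X^{(k_0)})\leq o_p(\Sigma_N)$ for all $p$ beyond some $p_0$.
For large $k$, every periodic point of $X^{(k)}$ of period at most $p_0$ lies in $X$.

(3) The embedding and its inverse are given by block maps, and the fact that one undoes the other is a condition on the words of $X$ of one fixed length.
\end{proof}

We now turn to graphs, with time reversed.
A \emph{colouring at} a vertex $v$ is an injection $s^{-1}(v)\to[N]$.
We call $v$ \emph{deficient} if it emits fewer than $N$ edges.

\begin{definition}
Suppose every vertex of $G$ emits at most $N$ edges.
Let $\sim_0$ be equality on $G^0$.
Write $u\sim_{k+1}v$ if there are colourings $\alpha$ at $u$ and $\beta$ at $v$ such that
\[
\alpha(e)=\beta(f)\implies r(e)\sim_k r(f).
\]
We call $G$ \emph{mergeable} if, for some $k$, we have $u\sim_kv$ for all $u,v\in G^0$.
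\end{definition}

The relations $\sim_k$ increase with $k$, so they stabilize after at most $|G^0|^2$ steps.
By induction, $u\sim_kv$ means that the trees of paths from $u$ and from $v$ have labellings in which paths of length $k$ with the same address end at the same vertex.
From that point on the two trees can be labelled identically.
It follows that \emph{$X_G$ satisfies \textup{(T)} if and only if $G$ is mergeable}.

\begin{lemma}\label{lem:dichotomy}
Let $G$ be mergeable.
Either a deficient vertex can be reached from every vertex and $h(X_G)<\log N$, or every vertex emits $N$ edges and $X_G$ is conjugate to $Y$.
\end{lemma}

\begin{proof}
Let $W$ be the set of vertices from which no deficient vertex can be reached.
If $W$ is empty, then every vertex emits fewer than $N^{|G^0|}$ paths of length $|G^0|$, so $h(X_G)<\log N$.

Otherwise fix $u\in W$ and a $k$ with $u\sim_kv$ for all $v$.
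Every word of length $k$ is the address of a path from $u$, and all paths from $u$ end in $W$.
Hence every path of length $k$ in $G$ ends in $W$.
Since $G$ has no sources, $W=G^0$.
If $|G^0|>1$, then $\sim_1$ is not equality, for otherwise every $\sim_k$ would be.
So two distinct vertices have a range-preserving bijection between their outgoing edges.
Amalgamating them undoes an out-split of the reversed graph, and hence preserves $X_G$ up to conjugacy.
The new graph is again mergeable with no deficient vertices.
By induction we arrive at one vertex with $N$ loops.
\end{proof}

We call $G$ \emph{admissible} if it is mergeable, $X_G$ satisfies (P), and a deficient vertex can be reached from every vertex.
Admissibility passes to higher block graphs and to subgraphs with no sources.

\begin{lemma}\label{lem:strategies}
Suppose $G$ is mergeable and a deficient vertex can be reached from every vertex.
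Put $\nu=|G^0|$ and $n=\nu^3$.
\begin{enumerate}
\item For each $S\subseteq G^0$ there are colourings $\alpha^S$ at all vertices with the following property.
If $a_1,\ldots,a_n$ are colours, $S_0=G^0$, and
\[
S_{i+1}=\{r(e)\mid s(e)\in S_i,\ \alpha^{S_i}(e)=a_{i+1}\},
\]
then $|S_n|\leq1$.
\item For each colour $a$ there are colourings $\beta^a$ at all vertices such that no path $e_1\cdots e_\nu$ and colours $a_1,\ldots,a_\nu$ satisfy $\beta^{a_i}(e_i)=a_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $|S|\geq2$, let $\rho(S)\leq\nu^2$ be the least $k$ such that $u\sim_kv$ for some distinct $u,v\in S$.
Use colourings witnessing this at one such pair, and arbitrary colourings in all other cases.
Then $|S_{i+1}|\leq|S_i|$, and if $|S_{i+1}|=|S_i|\geq2$, then $\rho(S_{i+1})<\rho(S_i)$.

(2) At a deficient vertex, leave $a$ unused.
At any other vertex, give $a$ to the first edge of a shortest path to a deficient vertex.
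\end{proof}

\section{Decodable covers}\label{sec:covers}

In this section we construct a code which can be decoded, but which may assign several sequences of colours to one point.

\begin{definition}
A \emph{cover} of $G$ is a finite graph $K$, possibly with sources, together with a graph morphism $\pi\colon K\to G$ and a map $c\colon K^1\to[N]$.
We require that $\pi$ is surjective on vertices and that, for each vertex $k$, it maps $s^{-1}(k)$ bijectively onto $s^{-1}(\pi(k))$ and $c$ is injective on $s^{-1}(k)$.

A \emph{lift} of $x\in X_G$ is a path in $X_K$ with image $x$.
The cover is \emph{exact at} $x$ if $x$ has only one lift.
It is \emph{decodable} if $c\colon X_K\to Y$ is injective.
\end{definition}

By compactness, every point has a lift.
A lift of a tail of $x$ extends uniquely to a lift of $x$, so exactness at $x$ is equivalent to exactness at any tail of $x$.
If $K$ is decodable and exact everywhere, then $c\circ\pi^{-1}$ is an embedding of $X_G$ into $Y$.
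Compactness also gives two uniform statements.
\begin{itemize}
\item[(C1)] If $K$ is decodable, there is an $m\geq1$ such that paths of length $m$ in $K$ with the same colours end at the same vertex.
\item[(C2)] If $K$ is exact at every left-infinite path in a subgraph of $G$, there is an $m'\geq1$ such that all lifts of a given path of length $m'$ in that subgraph end at the same vertex.
\end{itemize}

Let $b_p(K)$ be the number of periodic orbits of length $p$ in $X_K$ at whose image $K$ is not exact.
The other orbits of length $p$ in $X_K$ correspond bijectively to the orbits of length $p$ in $X_G$ at which $K$ is exact.
We say that $K$ \emph{has room} if
\[
b_p(K)+o_p(X_G)\leq o_p(Y)\quad\text{for all }p.
\]
Suppose a decodable cover has room and is not exact at some orbit of length $p$.
Then $o_p(X_K)<o_p(Y)$, so some orbit of length $p$ in $Y$ lies outside $c(X_K)$.

\begin{proposition}\label{prop:cover}
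Let $G$ be admissible, let $G'$ be a possibly empty subgraph with no sources, and let $\varphi\colon X_{G'}\to Y$ be an embedding.
Then $G$ has a decodable cover with room in which each $x\in X_{G'}$ has exactly one lift, and this lift has colours $\varphi(x)$.
\end{proposition}

\begin{proof}
\emph{Step 1: Constants.}
A cover of a higher block graph of $G$ is also a cover of $G$, with the same lifts.
We may therefore assume that $\varphi$ is induced by a map $c_0$ from the edges of $G'$ to $[N]$.
Since $\varphi$ is injective and $G'$ has no sources, $c_0$ is injective on the edges leaving each vertex.
Extend $c_0$ to colourings at all vertices of $G$.
By (C1), there is an $m$ such that the colours of a path of length $m$ in $G'$ determine its final vertex.
Put $Z'=\varphi(X_{G'})$.

Let $\nu$, $n$, $\alpha^S$ and $\beta^a$ be as in Lemma~\ref{lem:strategies}, and let $\lambda<N$ be the spectral radius of the adjacency matrix of $G$.
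Choose $L\geq n+m$ so large that, with $\varepsilon=(n+\nu)/L$,
\begin{equation}\label{eq:room}
\nu\lambda^p\Big(1+\sum_{i\leq\varepsilon p}\binom pi N^i\Big)\leq o_p(Y)\quad\text{for all }p\geq L.
\end{equation}
This is possible by~\eqref{eq:necklace}, because the sum is at most $e^{\delta p}$, where $\delta\to0$ as $\varepsilon\to0$.
Apply Lemma~\ref{lem:marker} to $Y$ with this $L$, and put $T=M+6L$.
We record the following fact.
\begin{itemize}
\item[($*$)] If $\omega\in Y$ has period $p<L$, and a subword of $\omega$ of length $L+m$ colours a path in $G'$, then $\omega\in Z'$.
\end{itemize}
Indeed, that path is at the same vertex after $m$ and after $m+p$ steps, so it contains a closed path coloured by one period of $\omega$.

\emph{Step 2: The cover.}
Given the colours $y_s$ for $s<t$, we specify colourings at all vertices to be used at step $t$.
If the last $m$ colours are those of a path in $G'$, we call the final vertex of that path \emph{privileged} at step $t$.
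There are three kinds of steps.
\begin{itemize}
\item A \emph{merging step} is one of the $n$ steps following a tick of $y$.
We keep a set $S$, which is $G^0$ at the tick.
We use $\alpha^S$, followed by a permutation of $[N]$ which makes the colouring at the privileged vertex, if there is one, equal to $c_0$.
The permutation depends only on $S$ and that vertex.
Then $S$ is replaced by the set of ranges of the edges which leave $S$ and have been given the colour $y_t$.
\item A \emph{periodic step} is one for which the last $T$ colours have a period less than $L$.
Let $\omega$ be their periodic extension, and let $a$ be the colour which continues it.
We use $\beta^a$, except that if $\omega\in Z'$ we use $c_0$ at the privileged vertex.
\item Every other step is a \emph{default step}, and we use $c_0$.
\end{itemize}
No step is both merging and periodic, since the tick would then be repeated one period earlier.
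The colourings depend only on the last $T+n+m$ colours.
So they define a cover $K$ whose vertices are pairs of a vertex of $G$ and a word of that length.
Its left-infinite paths are the pairs $(x,y)\in X_G\times Y$ in which $y_t$ is the colour given to $x_t$ at step $t$, for every $t$.

\emph{Step 3: Runs.}
Let $(x,y)\in X_K$, and call a maximal interval of periodic steps a \emph{run}.
If two periodic steps are at most $T-2L$ apart, then they have the same periodic extension, and all steps between them are periodic.
Thus distinct runs are separated by at least $4L$ steps, and $y$ follows a single periodic sequence $\omega$ at every step of a run except possibly the last.

By Lemma~\ref{lem:strategies}(2), any $\nu$ consecutive steps of a run, not including the last, contain one at which $\omega\in Z'$ and $x_t$ leaves the privileged vertex.
That vertex lies on the periodic path in $G'$ coloured by $\omega$, and $x$ follows this path until the last step of the run.
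We conclude the following.
\begin{itemize}
\item[(i)] In each run, $y_t\neq c_0(x_t)$ for at most $\nu$ steps.
\item[(ii)] If a run is left-infinite, then a tail of $y$ lies in $Z'$, and the corresponding tail of $x$ is its preimage under $\varphi$.
\end{itemize}

\emph{Step 4: $K$ is decodable.}
Let $(x,y),(x',y)\in X_K$.
If $x$ and $x'$ are at the same vertex at some time, they agree afterwards.
Permuting the colours does not affect Lemma~\ref{lem:strategies}(1), so they are at the same vertex $n$ steps after every tick.
If $y$ has arbitrarily early ticks, this gives $x=x'$.
Otherwise there is a left-infinite run, and $x=x'$ by (ii).

\emph{Step 5: Lifts of $x\in X_{G'}$.}
Suppose $y_s=c_0(x_s)$ for the $L+m$ times $s$ preceding $t$.
Then $s(x_t)$ is privileged at step $t$, and if the step is periodic, then $\omega\in Z'$ by ($*$).
So $x_t$ gets the colour $c_0(x_t)$.
In particular, $(x,\varphi(x))$ is a lift of $x$.
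To see that any lift $(x,y)$ is this one, it suffices to find arbitrarily early intervals of length $L+m$ on which $y$ agrees with $\varphi(x)$.

If there is a left-infinite run, this follows from (ii).
Otherwise there are arbitrarily early intervals of $4L$ steps, none of them periodic.
Ticks are at least $L\geq n+m$ apart, so the first $2L$ steps of such an interval include $m$ consecutive default steps.
After these, $x$ is at the privileged vertex.
At every later step of the interval it is therefore coloured by $c_0$ and remains at the privileged vertex.
This accounts for at least $2L\geq L+m$ steps.

\emph{Step 6: $K$ has room.}
Let $(x,y)$ have least period $p$.
If $p<L$, then $x\in X_{G'}$ by (ii), so $K$ is exact at $x$.
Thus $b_p(K)=0$ for $p<L$, and the required inequality is (P).

If $p\geq L$, then $y$ has least period $p$ by Step 4, so all runs are finite.
There are at most $p/L$ ticks and at most $p/L$ runs per period.
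By (i), $y_t\neq c_0(x_t)$ for at most $\varepsilon p$ steps per period.
Since $G$ has at most $\nu\lambda^p$ closed paths of length $p$, the sum $b_p(K)+o_p(X_G)$ is bounded by the left-hand side of~\eqref{eq:room}.
\end{proof}

\section{Resets and the embedding theorem}\label{sec:resets}

We now make a decodable cover exact at more points.
Fix a decodable cover $K$ of $G$, a constant $m$ as in (C1), and an edge $e$ of $G$ whose source is deficient.
For each $v\in G^0$, choose a vertex $\hat v$ of $K$ over $v$.
For each vertex $k$ over $s(e)$, choose a \emph{spare colour} $\spare(k)$ which is not used on the edges leaving $k$.

We shall modify $K$ in two ways, both of the following form.
We enlarge $K$ to a coloured graph $D$ over $G$, in which the edges leaving a vertex still have distinct colours.
Each edge of $G$ has exactly one lift at each vertex over its source, with one exception: at each $k\in K^0$ over $s(e)$, the edge $e$ has a second lift, coloured $\spare(k)$.
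We also declare certain times $t$ with $x_t=e$ to be \emph{triggers} of $x\in X_G$, by a rule depending only on $x_{[t-R,t]}$ for some $R$.
A path in $D$ is \emph{legal} if, when it leaves a vertex of $K$, it takes the second lift precisely at the triggers of its image.

The pairs $(d,\mu)$, where $d\in D^0$ and $\mu$ is a path of length $R$ in $G$ ending at the image of $d$, are the vertices of a cover $\tilde K$.
Its left-infinite paths are the legal left-infinite paths in $D$.
In both constructions we verify three properties.
\begin{itemize}
\item[(R1)] Two legal left-infinite paths with the same colours are at the same vertex at arbitrarily early times.
\item[(R2)] At a trigger of $x$, all legal lifts of $x$ are at the same vertex.
\item[(R3)] If $x$ has no triggers, its legal lifts are its lifts in $K$.
\end{itemize}
By (R1), $\tilde K$ is decodable.
By (R2), it is exact at every point with arbitrarily early triggers.
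Every other point has a tail to which (R3) applies.
Hence $\tilde K$ is exact wherever $K$ is, $b_p(\tilde K)\leq b_p(K)$ for all $p$, and points which avoid $e$ have the same coloured lifts in both covers.
We say that a decodable cover with these three properties \emph{improves} $K$.

\begin{lemma}\label{lem:reset}
Suppose $K$ is exact at every point which avoids $e$.
Then there are an $L$ and a cover improving $K$ which is exact at every point having no periodic tail of period less than $L$.
\end{lemma}

\begin{proof}
Let the second lift of $e$ go from $k$ to $\widehat{r(e)}$.
Take $m'$ from (C2) for the subgraph $G-e$, and apply Lemma~\ref{lem:marker} to the alphabet $G^1$ with $L=m'+3m+2$.
For each tick $t$ of $x$, declare the first occurrence of $e$ in $x_{[t,t+m')}$, if there is one, to be a trigger.
Properties (R2) and (R3) are immediate.

An interval of length $3m+2$ contains at most one trigger of any point.
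Given two legal paths, it therefore contains $m$ consecutive steps during which both stay in $K$.
Now (R1) follows from (C1).

Suppose $x$ has no periodic tail of period less than $L$.
Then it has arbitrarily early ticks.
So it has either arbitrarily early triggers, or arbitrarily early stretches of length $m'$ which avoid $e$.
In the first case $\tilde K$ is exact at $x$.
In the second, $K$ is exact at $x$ by (C2), and hence so is $\tilde K$.
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $\gamma$ be a periodic orbit of length $p$ in $X_G$ which uses $e$, and let $\omega$ be an orbit of length $p$ in $Y$ outside $c(X_K)$.
Then some cover improving $K$ is exact at $\gamma$.
\end{lemma}

\begin{proof}
Let $g=g_1\cdots g_p$, with $g_p=e$, and $w_1\cdots w_p$ run once through $\gamma$ and $\omega$.
Neither word is a proper power.
Add to $K$ vertices $C_i$ over $r(g_i)$, for $i\in\Z/p$, and the following edges:
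\begin{itemize}
\item a \emph{cycle edge} from $C_{i-1}$ to $C_i$ over $g_i$, coloured $w_i$;
\item for each $f\neq g_i$ leaving $s(g_i)$, an \emph{exit edge} from $C_{i-1}$ to $\widehat{r(f)}$ over $f$, where these edges get distinct colours other than $w_i$;
\item for each $k\in K^0$ over $s(e)$, an \emph{entry edge} from $k$ to $C_0$, which is the second lift of $e$.
\end{itemize}
By compactness, there is an $\ell\geq\max\{m,p\}$ such that no subword of $\omega$ of length $\ell$ colours a path in $K$.
Choose $q\geq2$ so that $\Lambda=(q-1)p-1$ is at least $5(\ell+2)$.
Declare $t$ to be a trigger if $x_{(t-qp,t]}=g^q$.

A legal left-infinite path which is at $C_i$ has either entered the cycle at a trigger or has always been on it.
In both cases the last $p$ edges of its image are $g_{i+1}\cdots g_{i+p}$, and the image has had a trigger.
This proves (R3).
It also shows that a legal path which is on the cycle just before a trigger is at $C_{p-1}$.
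So every legal lift is at $C_0$ at a trigger, which proves (R2).

If a legal path over $x$ takes an exit edge at time $t$, then $x_t\neq x_{t-p}$.
There is then no trigger in $[t,t+\Lambda]$, so the next $\Lambda$ edges lie in $K$.
Hence, within any interval of length $\Lambda$, the steps at which a legal path uses edges outside $K$ form a subinterval.
All of them except possibly the first and the last are cycle edges.

Two legal paths thus cut an interval of length $\Lambda$ into at most five pieces, one of length at least $\ell+2$.
We obtain $\ell$ consecutive steps during which each path uses either only edges of $K$ or only cycle edges.
Suppose the paths have the same colours.
By the choice of $\ell$, the same alternative holds for both.
They then end at the same vertex, by (C1) in the first case, and in the second because $w_1\cdots w_p$ is not a proper power.
This proves (R1).
Finally, the points of $\gamma$ have arbitrarily early triggers.
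\end{proof}

\begin{proposition}\label{prop:edge}
Let $G$ be admissible, and let $e$ be an edge such that $s(e)$ is deficient or $r(e)$ is a sink.
Then every embedding $\varphi\colon X_{G-e}\to Y$ extends to an embedding of $X_G$.
\end{proposition}

\begin{proof}
Let $G'$ be the largest subgraph of $G-e$ with no sources, so that $X_{G'}=X_{G-e}$.
Take a cover $K$ from Proposition~\ref{prop:cover}.
If $r(e)$ is a sink, then every point has a tail in $X_{G'}$, and $K$ is already exact everywhere.

Otherwise apply Lemma~\ref{lem:reset}.
The new cover has room, and it fails to be exact only at points with a tail in one of finitely many periodic orbits at which it is not exact.
Each of these orbits uses $e$.
We apply Lemma~\ref{lem:orbit} to them one at a time.
Improvements preserve room, so whenever the next orbit is still not exact, a suitable $\omega$ exists.
The final cover is decodable and exact everywhere, and the lift of each $x\in X_{G-e}$ still has colours $\varphi(x)$.
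\end{proof}

\begin{proposition}\label{prop:graphs}
Let $G$ be admissible, and let $G'$ be a possibly empty subgraph with no sources.
Then every embedding $\varphi\colon X_{G'}\to Y$ extends to an embedding of $X_G$.
\end{proposition}

\begin{proof}
Put $\nu=|G^0|$, $H=G^{[\nu+1]}$ and $H'=(G')^{[\nu+1]}$.
The vertices of $H$ are the paths of length $\nu$ in $G$.
We show, by induction on the number of edges, that $\varphi$ extends to $X_F$ for every graph $F$ with no sources and $H'\subseteq F\subseteq H$.
Each such $F$ is admissible.

Suppose $F\neq H'$.
Some edge of $F$, viewed as a path in $G$, contains an edge $f$ outside $G'$.
Going backwards in $F$ if necessary, we find a vertex of $F$ which is a path ending in $f$.
Starting there, follow a shortest path in $G$ from $r(f)$ to a deficient vertex, for as long as its lift to $H$ stays in $F$.
After at most $\nu-1$ steps we stop at a vertex $z$ which is deficient in $F$.
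The path $z$ still contains $f$, so $z$ is not a vertex of $H'$.

Let $e$ be an edge of $F$ leaving $z$ or, if there is none, an edge of $F$ entering $z$.
Then $e$ is not in $H'$, so the largest subgraph of $F-e$ with no sources contains $H'$.
By induction $\varphi$ extends to $X_{F-e}$, and by Proposition~\ref{prop:edge} it extends to $X_F$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
A one-sided subshift $X$ embeds into $\Sigma_N$ if and only if it satisfies \textup{(P)} and \textup{(T)}.
If it does, and $X$ is not conjugate to $\Sigma_N$, then every embedding of a subshift $X'\subseteq X$ into $\Sigma_N$ extends to an embedding of $X$.
\end{theorem}

\begin{proof}
We have seen that the conditions are necessary.
Suppose they hold and $X$ is nonempty.
Let $G_k$ be the reversed graph of $X^{(k)}$.
By Lemma~\ref{lem:approx}(1), $G_k$ is mergeable for large $k$.
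If some $X^{(k)}$ is conjugate to $\Sigma_N$, then $X$ embeds.
Otherwise Lemma~\ref{lem:dichotomy} gives $h(X)<\log N$, and together with Lemma~\ref{lem:approx}(2) it shows that $G_k$ is admissible for large $k$.
Proposition~\ref{prop:graphs}, with $G'$ empty, then embeds $X^{(k)}$, and hence $X$.

If $X$ is not conjugate to $\Sigma_N$, it is conjugate to a proper subshift of $\Sigma_N$, so $h(X)<\log N$.
Again $G_k$ is admissible for large $k$.
By Lemma~\ref{lem:approx}(3), a given embedding of $X'$ extends to $(X')^{(k)}$ for large $k$.
The reversed graph of $(X')^{(k)}$ is a subgraph of $G_k$ with no sources.
Apply Proposition~\ref{prop:graphs} and restrict to $X$.
\end{proof}

\begin{remark}
The exception in the extension statement is needed.
Every embedding of $\Sigma_2$ into itself is onto, and by a theorem of Hedlund~\cite{Hedlund} it is the identity or the exchange of the two symbols.
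So the map which fixes both fixed points and exchanges the two orbits of length three does not extend to $\Sigma_2$.
It does extend to an embedding of every proper subshift of $\Sigma_2$ containing these orbits.
\end{remark}

\section{Algorithms and other targets}

\begin{theorem}\label{thm:algorithm}
Let $E$ be a finite graph with no sinks.
Given its adjacency matrix and $N$, in binary, one can decide in polynomial time whether $E^\infty$ embeds into $\Sigma_N$.
The least such $N\geq2$ can also be computed in polynomial time.
\end{theorem}

\begin{proof}
Let $G$ be the reversed graph, with adjacency matrix $\mathbf A$ and $\nu$ vertices.
Write $d(v)=|s^{-1}(v)|$, and first check that $d(v)\leq N$ for all $v$.
Then $u\sim_{k+1}v$ if and only if at least $d(u)+d(v)-N$ edges leaving $u$ can be matched with distinct edges leaving $v$ so that matched edges have $\sim_k$-related ranges.
This is a maximum flow problem with capacities given by $\mathbf A$.
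At most $\nu^2$ rounds decide whether $G$ is mergeable.

Suppose it is.
If no vertex is deficient, then $E^\infty$ embeds by Lemma~\ref{lem:dichotomy}.
Otherwise Lemma~\ref{lem:strategies} applies.
Label the paths from all vertices by using the colourings $\alpha^{S_i}$ for the first $n=\nu^3$ steps and $\beta^1$ thereafter.
Two closed paths of length $p\geq n$ with the same address end at the same vertex, so they also start at the same vertex and are equal.
Moreover, no address has $\nu$ consecutive symbols $1$ directly after its first $n$ symbols.
Hence
\[
\tr\mathbf A^p\leq N^p-N^{p-\nu}\quad\text{for }p\geq n+\nu.
\]
By~\eqref{eq:necklace}, the inequality in (P) is therefore automatic for $p\geq\nu^3+\nu+2$.
The remaining cases are checked by M\"obius inversion of the traces, and Theorem~\ref{thm:main} gives the answer.
Since $E^\infty$ embeds whenever $N\geq|E^1|$, the least $N$ is found by binary search.
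\end{proof}

\begin{example}\label{ex:BFF}
Let $E$ be the graph with the primitive adjacency matrix
\[
\begin{pmatrix}2&0&4\\1&2&0\\1&2&0\end{pmatrix}
\]
from~\cite[Example 5.6]{BFF}.
It is eventually conjugate to $\Sigma_4$, as observed in~\cite[Example 6.6]{BrixSurvey}.
Indeed, put
\[
\mathbf S=\begin{pmatrix}1&0\\0&1\\0&1\end{pmatrix},\quad
\mathbf R=\begin{pmatrix}2&0&4\\1&2&0\end{pmatrix},\quad
\mathbf R'=\begin{pmatrix}2&2&2\\1&1&1\end{pmatrix}.
\]
Then $\mathbf{SR}$ is the matrix above, $\mathbf{RS}=\mathbf R'\mathbf S$, and $\mathbf{SR}'$ has identical columns with sum $4$, so it presents $\Sigma_4$.
This is a balanced in-split in the sense of~\cite{Brix}.
Thus $E^\infty$ has the entropy and the periodic orbit counts of $\Sigma_4$, and every point has exactly four preimages.

The edges leaving a vertex of the reversed graph are recorded by a column.
The entrywise minimum of two distinct columns has sum at most $2$.
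For $N=5$ a matching of size $3$ is required, so $\sim_1$ is equality and $E^\infty$ does not embed into $\Sigma_5$.
For $N=6$ a matching of size $2$ suffices, and we get $1\sim_12$, $1\sim_13$ and then $2\sim_23$.
The least full shift containing $E^\infty$ is therefore $\Sigma_6$.
\end{example}

We finish with two results about general targets.

\begin{proposition}\label{prop:NP}
Deciding whether one mixing one-sided shift of finite type embeds into another is NP-hard.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a strongly connected graph on $\nu\geq2$ vertices with no loops or multiple edges.
Form $H$ from $\Gamma$, and $G$ from a cycle of length $\nu$, by adding $2\nu$ loops at every vertex.
Both graphs are primitive.
We claim that $X_G$ embeds into $X_H$ if and only if $\Gamma$ has a Hamiltonian cycle, which is an NP-complete property~\cite{Karp}.
One direction is clear.

Let $\varphi$ be an embedding.
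For each $x$, the map $f\mapsto\varphi(xf)_0$ is injective on the edges leaving $r(x)$.
Suppose $r(x)=r(x')$ but $r(\varphi(x))\neq r(\varphi(x'))$.
Each vertex of $H$ emits fewer than $\nu$ edges which are not loops, so some loop $f$ at $r(x)$ is sent to a loop in both cases.
Then $xf$ and $x'f$ have the same property as $x$ and $x'$.
Repeating this contradicts the uniform continuity of $\varphi$.
Hence $r(\varphi(x))=\theta(r(x))$ for a map $\theta\colon G^0\to H^0$, and the loops at $v$ are sent bijectively onto the loops at $\theta(v)$.

If $\theta(u)=\theta(v)$ with $u\neq v$, we can extend paths ending at $u$ and at $v$ by arbitrarily many loops with identical images.
This contradicts the uniform continuity of $\varphi^{-1}$.
So $\theta$ is a bijection, and it carries the cycle to a Hamiltonian cycle of $\Gamma$.
\end{proof}

Recall from~\cite{Brix} that an \emph{eventual conjugacy} is a homeomorphism $\eta$ of path spaces such that $\sigma^\ell\circ\eta$ and $\sigma^\ell\circ\eta^{-1}$ commute with the shifts for some $\ell$.
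We use Nasu's masking lemma~\cite[Section 10.2]{LM}: if the two-sided shift of an essential graph $E$ embeds into that of an essential graph $F$, then $E$ is a subgraph of an essential graph whose two-sided shift is conjugate to that of $F$.

\begin{proposition}\label{prop:eventual}
Let $E$ be an essential graph and $F$ a primitive graph, with $h(E^\infty)<h(F^\infty)$ and $o_p(E^\infty)\leq o_p(F^\infty)$ for all $p$.
Then $E$ is a subgraph of a graph which is eventually conjugate to $F$.
\end{proposition}

\begin{proof}
By Krieger's theorem and the masking lemma, $E$ is a subgraph of a primitive graph $H$ which is two-sided conjugate to $F$.
Composing the conjugacy and its inverse with powers of the shift gives sliding block codes $\chi\colon F^\infty\to H^\infty$ and $\psi\colon H^\infty\to F^\infty$ with $\psi\chi=\sigma^a$ and $\chi\psi=\sigma^a$.
Since $\sigma^a$ is a surjective local homeomorphism, so are $\chi$ and $\psi$.
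In particular, $z\mapsto|\chi^{-1}(z)|$ is positive and locally constant.

The fibre of $\sigma^j\chi$ over $z$ has $\sum_\mu|\chi^{-1}(\mu z)|$ elements, where $\mu$ runs over the paths of length $j$ ending at $s(z)$.
For large $j$, this number depends only on $s(z)$ and exceeds the in-degree of $s(z)$.
Form $H'$ by adding to $H$ one source whose edges make up the difference at each vertex.
Then $\sigma\colon(H')^\infty\to H^\infty$ and $\sigma^j\chi$ are covering maps with the same fibre sizes.
Both are trivial over a clopen partition, so there is a homeomorphism $\eta\colon F^\infty\to(H')^\infty$ with $\sigma\eta=\sigma^j\chi$.
Now $\sigma\eta$ and $\sigma^{a+j}\eta^{-1}=\psi\sigma$ commute with the shifts, so $\eta$ is an eventual conjugacy.
\end{proof}

We do not know whether embeddability into a given mixing one-sided shift of finite type is decidable in general.

\end{document}
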